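\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

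\title{Entropy solutions of conservation laws with congestion\\ and Riesz interactions via deterministic particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the particle scheme of Radici and Stra for non-local conservation laws with congestion converges strongly for all repulsive Riesz potentials $|x|^{-\alpha}/\alpha$, $-1<\alpha<1$, including the logarithm, and for locally integrable Lennard-Jones potentials with a repulsive core. The limit is the unique entropy solution. The initial density need not have bounded variation, and the external field is only Lipschitz. The distribution functions converge uniformly with rate $N^{-1/2}$ for $\alpha<0$, $(\log N/N)^{1/2}$ for $\alpha=0$ and $N^{-(1-\alpha)/2}$ for $\alpha>0$. For bounded forces the rate is $N^{-1/2}$, which is optimal.
\end{abstract}

\tableofcontents

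\section{Introduction}

We consider the one-dimensional conservation law
\begin{equation}\label{eq:law}
\partial_t\rho+\partial_x\bigl[m(\rho)U\bigr]=0,\qquad m(\rho)=\rho v(\rho),\qquad U=V-W'*\rho .
\end{equation}
A probability density $\rho$ is driven by an external field $V$ and an interaction potential $W$, and is slowed down by the non-increasing factor $v$. The initial datum $\rho_0$ is bounded and compactly supported. Our main interest is in unbounded forces $W'$.

Particle approximations of \eqref{eq:law} were justified in \cite{DR} for $V=1$, $W=0$, in \cite{DS} for space-dependent $V$, and in \cite{DFR} for smooth attractive $W$. The general equation was treated by Fagioli and Tse \cite{FT} and by Radici and Stra \cite{RS}. The main theorem of \cite{RS} gives convergence to the unique entropy solution when $\rho_0\in BV$, the force $W'$ is locally bounded with at most a jump at the origin, and $V''$, $W'''$ are locally integrable. Under comparable hypotheses, Marconi, Radici and Stra \cite{MRS} obtained the sharp $L^1$ rate $N^{-1/2}$. These proofs rest on a bound for the total variation. Riesz and Lennard-Jones potentials, for which no such bound is known, are left as an open problem in \cite{RS}. We solve it for repulsive, locally integrable singularities, without estimating the total variation.

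We write the force as
\begin{equation}\label{eq:split}
W'(t,x)=K(t,x)+\tfrac12w(t)\sign(x)-\kappa(x),\qquad
\kappa(x)=\sign(x)\,k(|x|),\qquad k(r)=\int_r^\infty\mu .
\end{equation}
Here $K$ is continuous in $x$ and $\mu\ge0$ has bounded support. In the \emph{singular case} $\mu(r)$ behaves like $r^{-1-\beta}$ near the origin, with $0<\beta<2$; the Riesz potential $|x|^{-\alpha}/\alpha$ has $\beta=1+\alpha$. In the \emph{regular case} $\mu=0$, and we set $\beta=0$. In terms of $u(t,x)=\int_{-\infty}^x\rho(t,y)\,dy$,
\[
U=b+\cL u,\qquad b=V-K*\rho-w\bigl(u-\tfrac12\bigr),\qquad
\cL f(x)=\int_0^\infty\bigl[2f(x)-f(x+r)-f(x-r)\bigr]\mu(r)\,dr .
\]
Let $\cL_\delta$ be the same operator with the integral restricted to $r>\delta$. If $\beta<1$ and $\rho$ is bounded, then $\cL_\delta u\to\cL u$ uniformly as $\delta\to0$. If $\beta\ge1$, the symbols of $\cL$ and $\cL_\delta$ are at most $C\min\{|\xi|^2,|\xi|^\beta\}$. Hence for $\rho\in H^{\beta/2}$ we have $\cL_\delta u\to\cL u$ in $H^{1-\beta/2}$ and
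\begin{equation}\label{eq:Lu}
\|\cL u\|_{H^{1-\beta/2}}\le C\|\rho\|_{H^{\beta/2}} .
\end{equation}

\begin{definition}\label{def:sol}
A \emph{weak solution} is a curve $\rho(t)$, $t\ge0$, of probability densities, bounded and compactly supported uniformly on bounded time intervals, such that $u$ is continuous, $\rho(0)=\rho_0$, and \eqref{eq:law} holds in distributions. If $\beta\ge1$ we also require $\rho\in L^2_\loc([0,\infty);H^{\beta/2}(\R))$, which gives a meaning to the flux. A weak solution is an \emph{entropy solution} if
\begin{equation}\label{eq:entropy}
\iint\Bigl\{|\rho-c|\,\partial_t\phi+\sign(\rho-c)\bigl[(m(\rho)-m(c))U\partial_x\phi-m(c)\,\partial_xb\,\phi\bigr]-m(c)|\rho-c|\,\cL\phi\Bigr\}\,dx\,dt\ge0
\end{equation}
for all $c\ge0$ and all non-negative $\phi\in C_c^\infty((0,\infty)\times\R)$.
\end{definition}

For $\mu=0$ this is the Kru\v{z}kov inequality \cite{Kr} used in \cite{RS}. In the singular case the product $\sign(\rho-c)\cL\rho$ has been replaced by its formal lower bound $\cL|\rho-c|$.

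\subsection{Deterministic particle schemes}

Let $h=1/N$ and $z_i=ih$. Particles $x_0<\dots<x_N$ determine cells $I_i=(x_{i-1},x_i)$ of length $d_i$ and density $\rho_i=h/d_i$. The unbounded cells $I_0$ and $I_{N+1}$ have infinite length and density zero. We put
\[
\bar\rho^N=\sum_{i=1}^N\rho_i\one_{I_i},\qquad \dot\rho^N=h\sum_{i=0}^N\delta_{x_i},\qquad u^N(x)=\int_{-\infty}^x\bar\rho^N .
\]
The particles solve
\begin{equation}\label{eq:ode}
x_i'=v(\rho_{i+1})U_i^+-v(\rho_i)U_i^-,\qquad U_i=b^N(t,x_i)+\Lambda_i,\qquad \Lambda_i=h\sum_{j\ne i}\kappa(x_i-x_j),
\end{equation}
where $b^N=V-K*\varrho^N-w(u^N-\frac12)$ and $\varrho^N$ is either $\dot\rho^N$ or $\bar\rho^N$. We normalize $K(t,0)=0$, since a constant can be moved from $K$ to $V$.

For $\varrho^N=\dot\rho^N$ we have $U_i=V(t,x_i)-h\sum_{j\neq i}W'(t,x_i-x_j)$, so \eqref{eq:ode} is the sampled scheme of \cite{RS,FT}. For $\varrho^N=\bar\rho^N$ and $\mu=0$ it is the integrated scheme of \cite{RS}. The singular part is always sampled: for $\beta\ge1$ its integrated version is infinite at the jumps of $\bar\rho^N$.

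The initial particles are required to satisfy
\begin{equation}\label{eq:init}
\bar\rho^N_0\le R_0,\qquad \supp\bar\rho_0^N\subseteq[-S_0,S_0],\qquad \bar\rho_0^N\to\rho_0\ \text{ in }L^1(\R).
\end{equation}
Let $r_*=\sup\{r:v(r)>0\}\in(0,\infty]$ be the jam density. Fix $r_1\in(0,r_*)$ and let $\Phi(r)=\int_{r_1}^r\frac{r-s}{m(s)}\,ds\in[0,\infty]$. In the singular case we use one of the conditions
\begin{gather}
\bar\rho_0^N\le r_*\quad\text{for all }N,\label{eq:jam}\\
\sup_N\int_{-S_0}^{S_0}\Phi(\bar\rho_0^N)\,dx<\infty.\label{eq:finite}
\end{gather}
The second implies the first. Both are automatic if $v>0$, and they are equivalent for $v(r)=(1-r)_+$.

A natural choice is to place the particles at the $z_i$-quantiles of $\rho_0$. Then $\bar\rho_0^N$ is the cell average of $\rho_0$, and $\|u_0^N-u_0\|_\infty\le h$. At every Lebesgue point where $\rho_0>0$ the cells shrink, so \eqref{eq:init} follows from Scheff\'e's lemma. By Jensen's inequality, \eqref{eq:jam} and \eqref{eq:finite} are inherited from $\rho_0$.

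\subsection{Main results}

The rate of convergence is expressed through
\[
\eps_N=\Bigl(h^2\sum_{l=1}^N(lh)^{-\beta}\Bigr)^{1/2}\asymp
\begin{cases}N^{-1/2},&0\le\beta<1,\\ (\log N/N)^{1/2},&\beta=1,\\ N^{-(2-\beta)/2},&1<\beta<2,\end{cases}
\qquad E_N=\|u_0^N-u_0\|_\infty+\eps_N .
\]
Note that $\eps_N^2\ge h$.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as} hold and let the initial particles satisfy \eqref{eq:init}. Assume also \eqref{eq:jam} if $0<\beta<1$, and \eqref{eq:finite} if $\beta\ge1$.
\begin{enumerate}
\item[(i)] There is exactly one entropy solution $\rho$ with datum $\rho_0$. If $\beta\ge1$, it is also the only weak solution.
\item[(ii)] For every $T>0$ and $p<\infty$, $\bar\rho^N\to\rho$ in $L^p([0,T]\times\R)$, and
\begin{equation}\label{eq:rate}
\sup_{t\le T}\|u^N(t)-u(t)\|_{L^\infty(\R)}\le C E_N .
\end{equation}
\item[(iii)] In the singular case, if \eqref{eq:finite} holds, then $\rho\in L^2(0,T;H^{\beta/2}(\R))$ and
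\[
\|\bar\rho^N-\rho\|_{L^2([0,T]\times\R)}\le CE_N^{\beta/(2+\beta)} .
\]
\end{enumerate}
The constant $C$ depends on $T,v,V,W,R_0,S_0$ and, in (iii), on the supremum in \eqref{eq:finite}.
\end{theorem}

\begin{assumptions}\label{as}
The force has the form \eqref{eq:split}, and the following conditions hold.
\begin{itemize}
\item[(A1)] $v:[0,\infty)\to[0,\infty)$ is locally Lipschitz and non-increasing, with $v(0)>0$.
\item[(A2)] $V$, $K$, $w$ are measurable and locally bounded. $V$ and $K$ are locally absolutely continuous in $x$, and $V'$ is locally bounded. For every $T$ there is $\bar K\in L^1_\loc(\R)\cap L^\infty_\loc(\R\setminus\{0\})$ with $|K'(t,\cdot)|\le\bar K$ for $t\le T$.
\item[(A3)] Either $\mu=0$, or $\mu\in C^1(0,\infty)$ is non-negative, vanishes for large $r$, and satisfies $|\mu'(r)|\le Cr^{-2-\beta}$ and $\liminf_{r\to0}r^{1+\beta}\mu(r)>0$ for some $\beta\in(0,2)$.
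\item[(A4)] Either $w\le0$ and $K'$ is locally bounded from above, or $\int_1^\infty\frac{dr}{r^2v(r)}=\infty$.
\item[(A5)] For every $T$ there is a non-decreasing $\lambda\ge1$ with $\int^\infty dx/\lambda(x)=\infty$ such that, for $t\le T$, both $\sign(x)V(t,x)$ and $-\sign(x)K(t,x)$ are at most $\lambda(|x|)$.
\end{itemize}
\end{assumptions}

\begin{remark}
The hypotheses of \cite{RS} fall within the regular case. Even there the theorem is more general, because it needs neither $\rho_0\in BV$, nor $V''$ and $W'''$, nor a bound on $W''$ near the origin. Under the hypotheses of \cite{RS} our solution coincides with theirs by uniqueness, and so has the additional regularity proved there. The $L^1$ rate of \cite{MRS} for $BV$ data is not a consequence of our result. The singular case covers the whole range $-1<\alpha<1$ of Riesz exponents (Example~\ref{ex:riesz}). For $\alpha\ge1$ the potential is not locally integrable, and the particles have a different, local limit \cite{MS}.
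\end{remark}

Singular kernels have been studied mostly without congestion. For $v\equiv1$, mean-field limits were obtained by gradient flow methods \cite{BO}, by modulated energies \cite{Du,Se}, and by viscosity solutions \cite{FIM,vMPP,vM}. The use of the equation for $u$ goes back to \cite{BKM}. For power mobilities and a pure Riesz kernel, that equation gives a uniqueness theory \cite{SdTV,CJ} and a convergent finite difference scheme \cite{dTJ}; finite volumes are analyzed in \cite{dTGJ}. Entropy solutions with nonlinear mobility are studied in \cite{CE} for the Coulomb kernel and in \cite{C} for bounded forces. To our knowledge, no convergence result was available for \eqref{eq:ode} with an unbounded force.

Our proof uses that \eqref{eq:ode} is, up to lower order terms, a monotone scheme for the Hamilton--Jacobi equation $\partial_tu+m(\partial_xu)U=0$. This reading of follow-the-leader models is discussed in \cite{DF}. The error estimate is a doubling of variables in the tradition of \cite{CL}. The quantity we control is the largest \emph{area of a rectangle} lying between the graph of $u$ and the points $(x_i,z_i)$. This choice keeps the contact point away from the vacuum, where the cells are long.

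\subsection{Outline of the article}

In Section~\ref{sec:apriori} we write the sampled singular force as a symmetric exchange between cells. This gives bounds on the density and a fractional Sobolev estimate, which replaces the total variation. In Section~\ref{sec:conv} we show that limits of the scheme are entropy solutions, that the primitive of any entropy solution is a viscosity solution, and that such a primitive stays close to the particles. Section~\ref{sec:ex} lists admissible potentials and proves that \eqref{eq:rate} is optimal in the regular case.

\subsection{Future perspectives}

We do not know the optimal exponents for a given singular kernel. Our argument uses no smoothing effect in \eqref{eq:rate}, and better rates may hold. Propagation of $BV$ regularity also remains open for such kernels. Attractive singularities are not covered. For them, the linearization at a constant density $c$ with $m(c)>0$ is a backward fractional heat equation, so we do not expect a statement like Theorem~\ref{thm:main}.

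\section{Theoretical analysis}

Assumptions~\ref{as} are in force and $T>0$ is fixed. Constants $C$ do not depend on $N$. By (A3), $\mu(r)\le Cr^{-1-\beta}$ and $k(r)\le Cr^{-\beta}$. In the singular case we fix $r_0>0$ such that $\mu(r)\ge C^{-1}r^{-1-\beta}$ on $(0,2r_0]$. We set $x_j=-\infty$ for $j<0$ and $x_j=+\infty$ for $j>N$. A term $k(x_j-x_i)$ is zero if one of the indices is outside $\{0,\dots,N\}$. The equation, the scheme and the assumptions are invariant under the reflection $x\mapsto-x$, $i\mapsto N-i$, $u\mapsto1-u$.

\subsection{A priori estimates and compactness}\label{sec:apriori}

Let $0\le i<j\le N+1$ with $(i,j)\ne(0,N+1)$, and put $s_{ij}=x_{j-1}-x_i+\min\{d_i,d_j\}$. For $x\in I_i$ and $y\in I_j$ define
\[
\tilde r(x,y)=s_{ij}+\begin{cases}(1-d_i/d_j)(y-x_{j-1}),&d_i\le d_j,\\ (1-d_j/d_i)(x_i-x),&d_i>d_j,\end{cases}
\qquad \omega_{ij}=\omega_{ji}=\int_{I_i}\int_{I_j}\mu(\tilde r)\,dy\,dx .
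\]
We also set $\omega_{0,N+1}=0$.

\begin{lemma}\label{lem:structure}
We have $\bigl|\tilde r-|x-y|\bigr|\le\min\{d_i,d_j\}\le s_{ij}\le\tilde r$, and
\begin{equation}\label{eq:exchange}
\Lambda_n=\sum_{i\le n<j}\omega_{ij}(\rho_i-\rho_j),\qquad
\Lambda_n-\Lambda_{n-1}=\sum_{j\ne n}\omega_{nj}(\rho_n-\rho_j).
\end{equation}
The same identities hold for the quantities $\Lambda_n^\delta$ and $\omega_{ij}^\delta$ built from $\mu\one_{(0,\delta]}$.
\end{lemma}

\begin{proof}
Suppose $d_i\le d_j$, the other case being symmetric. Then
\[
\tilde r-|x-y|=d_i-(x_i-x)-\frac{d_i}{d_j}(y-x_{j-1})\in[-d_i,d_i].
\]
As $y$ crosses $I_j$, $\tilde r$ goes from $x_{j-1}-x_{i-1}$ to $x_j-x_i$ with speed $1-d_i/d_j$. Since $\rho_i-\rho_j=(h/d_i)(1-d_i/d_j)$,
\[
\omega_{ij}(\rho_i-\rho_j)=h\bigl[k(x_{j-1}-x_{i-1})-k(x_j-x_i)\bigr].
\]
The sum over $i\le n<j$ with $j-i=l$ telescopes to $h[k(x_n-x_{n-l})-k(x_{n+l}-x_n)]$. Summing over $l\ge1$ gives the first identity, and the second follows by subtraction.
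\end{proof}

\begin{proposition}[Bounds on the support and the density]\label{prop:bounds}
Under \eqref{eq:init}, system \eqref{eq:ode} has a unique global solution. There are $R,S$, independent of $N$, such that $\bar\rho^N\le R$ and $|x_i|\le S$ on $[0,T]$. If \eqref{eq:jam} holds, then $\bar\rho^N\le r_*$ at all times.
\end{proposition}

\begin{proof}
The right-hand side of \eqref{eq:ode} is measurable in $t$ and locally Lipschitz on ordered configurations. It therefore suffices to prove the bounds while the solution exists.

Let $s(t)$ be the maximum of $1$ and of all the numbers $x_i+\sqrt{1-z_i}$ and $\sqrt{z_i}-x_i$. Then $|x_j|\le s$ for all $j$. Suppose that $s=x_i+\sqrt z>1$ with $z=1-z_i$; the other case follows by reflection. Writing $\sigma=lh$, maximality gives
\[
x_i-x_{i-l}\ge\sqrt{z+\sigma}-\sqrt z,\qquad x_{i+l}-x_i\le\sqrt z-\sqrt{z-\sigma}\quad\text{if }\sigma\le z .
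\]
If $\sigma\le z$, both right-hand sides exceed $\sigma/(3\sqrt z)$, and they differ by at most $\sigma^2z^{-3/2}$. Hence
\[
k(x_i-x_{i-l})-k(x_{i+l}-x_i)\le C\sigma^{1-\beta}z^{\beta/2-1}\le C\sigma^{-\beta/2}.
\]
If $\sigma>z$, then $x_i-x_{i-l}\ge\sqrt\sigma/3$ and the same final bound holds. So $\Lambda_i\le Ch\sum_{l\le N}(lh)^{-\beta/2}\le C$, because $\beta<2$. Moreover $x_i>0$ and $x_i-x_j\in[-1,2s]$, so (A5) gives $b^N(x_i)\le C\lambda(2s)$. Thus $s'\le C\lambda(2s)$ almost everywhere, and $s$ is bounded on $[0,T]$.

Next let $\rho_i$ be the largest density. Monotonicity of $v$ gives $x_i'\ge v(\rho_i)U_i$ and $x_{i-1}'\le v(\rho_i)U_{i-1}$, and \eqref{eq:exchange} gives $\Lambda_i\ge\Lambda_{i-1}$. Therefore
\[
\rho_i'=-\rho_i\frac{x_i'-x_{i-1}'}{d_i}\le-m(\rho_i)\frac{b^N(x_i)-b^N(x_{i-1})}{d_i}.
\]
Under the first alternative in (A4) this is at most $C\rho_i$. In general, every interval of length $d_i$ has $\varrho^N$-measure at most $2\rho_id_i$, so $\int_{I_i}|K'|*\varrho^N\le C\rho_id_i$. This gives $\rho_i'\le Cm(\rho_i)(1+\rho_i)$, which is at most $2C\rho_i^2v(\rho_i)$ when $\rho_i\ge1$. In both cases (A4) bounds the maximum. The maximum cannot increase while it is at least $r_*$, since $m$ vanishes there.
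\end{proof}

We record some consequences of (A2). If $\rho$ is a bounded probability density supported in $[-S,S]$, then $b$ is locally Lipschitz in $x$, uniformly in $t\le T$. On $[-S,S]$,
\begin{equation}\label{eq:b}
\|b^N\|_{L^\infty}+\|\partial_xb^N\|_{L^1}\le C,\qquad \|b^N-b\|_{L^\infty}\le C\bigl(\|u^N-u\|_\infty+h\bigr).
\end{equation}
The last estimate follows by parts, because the distribution function of $\varrho^N$ is within $h$ of $u^N$.

For a function $f$ let $\cD[f]=\sum_{i<j}\omega_{ij}|f(\rho_i)-f(\rho_j)|^2$, and let $g(r)=\int_0^rv$. The next estimates are discrete versions of those known for the porous medium equation with fractional pressure \cite{CV}. They also contain a weak $BV$ inequality, as for finite volumes \cite{EGH}.

\begin{proposition}[Dissipation]\label{prop:diss}
For $t\le T$ we have $\|\bar\rho^N(t)\|_{L^2}^2\le\|\bar\rho_0^N\|_{L^2}^2+Ct$, and
\begin{equation}\label{eq:diss}
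\int_0^T\Bigl\{\cD[g]+\sum_{i=0}^N|U_i|\,|v(\rho_{i+1})-v(\rho_i)|^2\Bigr\}dt\le C .
\end{equation}
If \eqref{eq:finite} holds, then also $\int_0^T\cD[\mathrm{id}]\,dt\le C$.
\end{proposition}

\begin{proof}
Let $\eta\in C[0,\infty)\cap C^2(0,\infty)$ be convex, and suppose that $P(r)=r\eta'(r)-\eta(r)+\eta(0)$ is $C^1$ up to the origin with $P(0)=0$. Put $Q(r)=\int_0^rvP'$. Write $x_i'=v_iU_i$, where $v_i$ is the value of $v$ selected in \eqref{eq:ode}. Then
\begin{align*}
\frac d{dt}\int_{-S}^S\eta(\bar\rho^N)\,dx&=\sum_{i=0}^Nx_i'\bigl[P(\rho_{i+1})-P(\rho_i)\bigr]\\
&=\sum_{i=0}^NU_i\bigl[Q(\rho_{i+1})-Q(\rho_i)\bigr]-\sum_{i=0}^N|U_i|\,\Bigl|\int_{\rho_i}^{\rho_{i+1}}(v-v_i)P'\Bigr| ,
\end{align*}
where the sign of the last term comes from the monotonicity of $v$. By summation by parts, \eqref{eq:exchange} and \eqref{eq:b}, the first sum on the second line is at most
\[
C\,Q(R)-\sum_{i<j}\omega_{ij}\bigl(Q(\rho_i)-Q(\rho_j)\bigr)(\rho_i-\rho_j).
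\]

The choice $\eta=r^2$ gives the first claim. The choice $\eta=r\log r$ has $P'=1$ and $Q=g$. It gives \eqref{eq:diss}, because $g$ is Lipschitz and non-decreasing, and $|\int_{\rho_i}^{\rho_{i+1}}(v-v_i)|\ge C^{-1}|v(\rho_{i+1})-v(\rho_i)|^2$.

Finally take $\eta(r)=\int_{r_1}^r\frac{r-s}{s(v(s)+\eps)}\,ds$. Then $0\le\eta\le\Phi$ and $Q'=v/(v+\eps)\le1$. As $\eps\to0$ we have $Q(r)\to r$ on $[0,r_*]$, and Fatou's lemma gives the last claim.
\end{proof}

From here to the end of Section~\ref{sec:apriori} we assume the hypotheses of Theorem~\ref{thm:main}.

\begin{lemma}[Short-range interactions]\label{lem:short}
Let $\Sigma_\delta=\sum_{i<j}\omega_{ij}^\delta s_{ij}|\rho_i-\rho_j|$. There is $\gamma>0$ such that $h\sum_n|\Lambda_n^\delta|\le R\Sigma_\delta$ and $\|\Sigma_\delta\|_{L^2(0,T)}\le C\delta^\gamma$ for all $\delta>0$. Consequently
\begin{equation}\label{eq:U}
\Bigl\|h\sum_i|U_i|\Bigr\|_{L^2(0,T)}\le C,\qquad \int_0^Th\sum_i|U_i|\,|v(\rho_{i+1})-v(\rho_i)|\,dt\le C\sqrt h .
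\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:exchange} the pair $(i,j)$ occurs for $j-i$ values of $n$. Since $s_{ij}$ is the total length of $j-i$ bounded cells, $(j-i)h\le Rs_{ij}$. This proves the first inequality.

By Lemma~\ref{lem:structure}, $s_{ij}\le\tilde r$ and $|x-y|\le2\tilde r$. In the following integrals at least one variable lies in $[-S,S]$. If $\beta<1$,
\[
\Sigma_\delta\le C\iint_{|x-y|\le2\delta}|x-y|^{-\beta}\le C\delta^{1-\beta}.
\]
If $\beta\ge1$, the Cauchy--Schwarz inequality gives
\[
\Sigma_\delta^2\le C\,\cD[\mathrm{id}]\iint_{|x-y|\le2\delta}|x-y|^{1-\beta}\le C\,\cD[\mathrm{id}]\,\delta^{2-\beta},
\]
and Proposition~\ref{prop:diss} applies. Taking $\delta$ beyond the support of $\mu$ gives the first bound in \eqref{eq:U}. The second follows from it and \eqref{eq:diss}, again by Cauchy--Schwarz.
\end{proof}

\begin{theorem}[Compactness]\label{thm:compact}
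Along a subsequence, $u^N\to u$ uniformly on $[0,T]\times\R$, and $\rho=\partial_xu$ is a curve of probability densities bounded by $R$ and supported in $[-S,S]$. In the singular case $\bar\rho^N\to\rho$ in $L^2([0,T]\times\R)$. If moreover \eqref{eq:finite} holds, then $\rho\in L^2(0,T;H^{\beta/2})$ and
\begin{equation}\label{eq:interp}
\|\bar\rho^N-\rho\|_{L^2([0,T]\times\R)}\le C\bigl(\|u^N-u\|_{L^\infty([0,T]\times\R)}+h\bigr)^{\beta/(2+\beta)} .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:U}, $\|u^N(t)-u^N(s)\|_{L^1}\le h\sum_i|x_i(t)-x_i(s)|\le C|t-s|^{1/2}$. The functions $u^N$ are $R$-Lipschitz in $x$, so the first claim follows from the Arzel\`a--Ascoli theorem.

Consider the singular case, and let $x\in I_i$, $y\in I_j$ with $|x-y|\le r_0$. If $\min\{d_i,d_j\}\le|x-y|$, then $\tilde r\le2|x-y|$, so $\mu(\tilde r)\ge C^{-1}|x-y|^{-1-\beta}$. Otherwise both densities are below $h/|x-y|$. Hence, for Lipschitz $f$ and $0<\delta<r_0$,
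\begin{equation}\label{eq:frac}
\iint_{\delta<|x-y|<r_0}\frac{|f(\bar\rho^N(x))-f(\bar\rho^N(y))|^2}{|x-y|^{1+\beta}}\,dx\,dy\le C\,\cD[f]+Ch^2\delta^{-2-\beta}.
\end{equation}
Let $J=\delta^{-1}\one_{[\delta,2\delta]}$ with $2\delta\le r_0$. For any $F\in L^2(\R)$,
\[
\|F-F*J\|_{L^2}^2\le\frac1\delta\iint_{\delta<x-y<2\delta}|F(x)-F(y)|^2\,dx\,dy .
\]
Also $\|(\bar\rho^N-\rho)*J\|_{L^2}\le C\|u^N-u\|_\infty/\delta$.

The function $g$ is strictly increasing on $[0,r_*)$. So for every $\eps>0$ there is $C_\eps$ such that $|r-r'|^2\le\eps+C_\eps|g(r)-g(r')|^2$ on $[0,\min\{R,r_*\}]$. By \eqref{eq:frac} with $f=g$ and \eqref{eq:diss},
\[
\limsup_N\|\bar\rho^N-\bar\rho^N*J\|_{L^2([0,T]\times\R)}^2\le C\eps+C\,C_\eps\delta^\beta .
\]
Since $\bar\rho^N*J\to\rho*J$ for each $\delta$, strong convergence follows.

Under \eqref{eq:finite} we may use $f=\mathrm{id}$. Letting $N\to\infty$ and then $\delta\to0$ in \eqref{eq:frac} gives $\rho\in L^2(0,T;H^{\beta/2})$. The estimates above then yield
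\[
\|\bar\rho^N-\rho\|_{L^2([0,T]\times\R)}\le C\delta^{\beta/2}+C\bigl(\|u^N-u\|_\infty+h\bigr)/\delta,
\]
and optimizing in $\delta$ proves \eqref{eq:interp}.
\end{proof}

\subsection{Existence, uniqueness and convergence to the entropy solution}\label{sec:conv}

Theorem~\ref{thm:main} follows from three propositions, which we state first.

\begin{proposition}[Existence]\label{prop:exist}
Under the hypotheses of Theorem~\ref{thm:main}, the limit $\rho$ in Theorem~\ref{thm:compact} is an entropy solution. The subsequence converges strongly in the regular case as well.
\end{proposition}

If $u$ is touched from above at $y$ by a $C^2$ function, the integral defining $\cL u(y)$ has a value in $(-\infty,+\infty]$. This is the meaning of $\cL u$ in the next statement.

\begin{proposition}[Viscosity property]\label{prop:visc}
Let $\rho$ be an entropy solution, or just a weak solution if $\beta\ge1$. Let $t_0>0$, and let $t\mapsto\phi(t,\cdot)$ be Lipschitz near $t_0$ with values in the $C^2$ functions on a neighbourhood of $y$. Suppose that $u-\phi$ has a local maximum at $(t_0,y)$, and put $p=\partial_x\phi(t_0,y)$. Then, for every real number $\ell\le\cL u(t_0,y)$,
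\begin{equation}\label{eq:visc}
\essliminf_{t\to t_0}\ \bigl[\partial_t\phi(t,y)+m(p)\bigl(b(t,y)+\ell\bigr)\bigr]\le0 .
\end{equation}
\end{proposition}

\begin{proposition}[Error estimate]\label{prop:error}
Let $\rho$ be as in Proposition~\ref{prop:visc}, and let the particles solve \eqref{eq:ode}. Suppose that on $[0,T+1]$ both $\rho$ and $\bar\rho^N$ are bounded by $R$ and supported in $[-S,S]$. Then \eqref{eq:rate} holds, with $C$ depending only on $T,R,S,V,W$ and $\|v\|_{W^{1,\infty}(0,2R)}$.
\end{proposition}

\begin{remark}\label{rmk:stab}
Comparing two solutions with the same particles and letting $N\to\infty$ gives the stability estimate $\|u(t)-\tilde u(t)\|_\infty\le C\|u_0-\tilde u_0\|_\infty$ on $[0,T]$.

Moreover, $u^N$ converges with the rate \eqref{eq:rate} even without \eqref{eq:jam} and \eqref{eq:finite}. These conditions can fail only if $r_*<\infty$. In that case Theorem~\ref{thm:main} applies to $v+\eps/(1+r)$, with $R$, $S$ and the constant in \eqref{eq:rate} independent of $\eps\le1$. Letting $\eps\to0$ for fixed $N$ and $N'$ gives $\|u^N-u^{N'}\|_\infty\le C(E_N+E_{N'})$. We do not claim that this limit satisfies Definition~\ref{def:sol}.
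\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Passing to a further subsequence, let $\nu_{t,x}$ be the Young measure of $\bar\rho^N$. In the singular case $\nu=\delta_\rho$ by Theorem~\ref{thm:compact}.

Fix $\delta>0$. The force generated by $\mu\one_{(\delta,\infty)}$ is a Lipschitz function plus a multiple of the sign. Therefore $U_i=U^{N,\delta}(x_i)+\Lambda_i^\delta$, where $U^{N,\delta}$ satisfies bounds like \eqref{eq:b} and converges uniformly on $[0,T]\times[-S,S]$ to $U^\delta=b+\cL_\delta u$. With $w_\delta=w-2k(\delta)$ we can write
\[
\partial_xU^{N,\delta}=G^N-w_\delta\bar\rho^N,\qquad \partial_xU^\delta=G-w_\delta\rho .
\]
Here $G^N$ is $V'$ plus convolutions of $L^1_\loc$ kernels with $\bar\rho^N$ or $\dot\rho^N$. Both measures converge weakly to $\rho$ at each time, so $G^N\to G$ in $L^1([0,T]\times[-S,S])$. In the regular case $\delta$ plays no role and $\Sigma_\delta=0$.

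We write $\simeq$ for equality up to a term whose $L^1(0,T)$ norm has upper limit at most $C\delta^\gamma$ as $N\to\infty$, with $C$ independent of $\delta$. By Lemma~\ref{lem:short},
\begin{equation}\label{eq:replace}
h\sum_{i=0}^N\Bigl(|U_i-U^\delta(x_i)|+|x_i'-v(\rho_i)U^\delta(x_i)|+|x_i'-v(\rho_{i+1})U^\delta(x_i)|\Bigr)\simeq0 .
\end{equation}

\emph{Step 1: the equation.} Let $\phi\in C_c^\infty((0,T)\times\R)$ and $\phi_i=\phi(t,x_i(t))$. Replacing the value of a Lipschitz function at $x_i$ by its mean on $I_i$ costs $O(d_i)$, and $\sum_ihd_i\le2Sh$. So \eqref{eq:replace} gives
\[
\frac d{dt}\,h\sum_{i=1}^N\phi_i\simeq\int\bigl[\bar\rho^N\partial_t\phi+m(\bar\rho^N)U^\delta\partial_x\phi\bigr]dx .
\]
Integrate in time, let $N\to\infty$ and then $\delta\to0$. We obtain $\partial_t\rho+\partial_x(\langle\nu,m\rangle U)=0$.

\emph{Step 2: the entropy inequality.} Let $\phi\ge0$ and $c>0$. Put $\chi_i=\one_{\{\rho_i>c\}}$, $\eta_i=(\rho_i-c)_+$ and $y_i=x_i'-v(c)U_i$. Since $d_i\eta_i=(h-cd_i)_+$, summation by parts gives, for almost every $t$,
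\begin{align*}
\frac d{dt}\sum_{i=1}^Nd_i\eta_i\phi_i
={}&\sum_{i=1}^N\Bigl[d_i\eta_i\bigl(\partial_t\phi+x_i'\partial_x\phi\bigr)(t,x_i)+c\chi_i(\phi_i-\phi_{i-1})y_{i-1}\Bigr]\\
&+c\sum_{i=0}^N(\chi_{i+1}-\chi_i)\phi_iy_i-m(c)\sum_{i=1}^N\chi_i\phi_i(U_i-U_{i-1}).
\end{align*}
The second sum is non-positive. Indeed $y_i=(v(\rho_{i+1})-v(c))U_i^+-(v(\rho_i)-v(c))U_i^-$ is non-positive if $\rho_i\le c<\rho_{i+1}$, and non-negative if $\rho_{i+1}\le c<\rho_i$.

Only cells with $d_i<h/c$ contribute to the first sum. By \eqref{eq:replace} and the identity $(r-c)v(r)+c(v(r)-v(c))=m(r)-m(c)$, that sum is
\[
\simeq\int\Bigl[(\bar\rho^N-c)_+\partial_t\phi+\one_{\{\bar\rho^N>c\}}\bigl(m(\bar\rho^N)-m(c)\bigr)U^\delta\partial_x\phi\Bigr]dx .
\]
In the last sum, the field $U^{N,\delta}$ contributes $\int\one_{\{\bar\rho^N>c\}}\phi\,\partial_xU^{N,\delta}dx+O(h)$. By \eqref{eq:exchange}, the short-range part contributes
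\[
\sum_{i<j}\omega_{ij}^\delta(\chi_i\phi_i-\chi_j\phi_j)(\rho_i-\rho_j)\ge-C\Sigma_\delta .
\]
To see the inequality, note that the terms are non-negative unless $\chi_i=\chi_j=1$. In that case $d_i,d_j\in[h/R,h/c]$, so $|\phi_i-\phi_j|\le C(x_j-x_i)\le Cs_{ij}$.

For all but countably many $c$ we have $\nu_{t,x}(\{c\})=0$ almost everywhere. For such $c$, integrating in time and letting $N\to\infty$ gives
\begin{equation}\label{eq:half}
\iint\Bigl\langle\nu,\ (\xi-c)_+\partial_t\phi+\one_{\{\xi>c\}}\bigl[(m(\xi)-m(c))U^\delta\partial_x\phi-m(c)(G-w_\delta\xi)\phi\bigr]\Bigr\rangle\,dx\,dt\ge-C\delta^\gamma,
\end{equation}
where $\xi$ is the variable of $\nu$.

In the singular case $\xi=\rho$ and $G-w_\delta\rho=\partial_xb+\cL_\delta\rho$. We use $\one_{\{\rho>c\}}\cL_\delta\rho\ge\cL_\delta(\rho-c)_+$, move $\cL_\delta$ onto $\phi$, and let $\delta\to0$. Twice the resulting inequality, minus the weak form of the equation for $\rho-c$, is \eqref{eq:entropy}. For an exceptional $c>0$, we average the limits of \eqref{eq:entropy} from the left and from the right of $c$. For $c=0$ the inequality is the equation itself.

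\emph{Step 3: the regular case.} Let $F(\xi,c)=\sign(\xi-c)(m(\xi)-m(c))$. The same manipulations turn \eqref{eq:half} into
\[
\partial_t\langle\nu,|\xi-c|\rangle+\partial_x\bigl(b\,\langle\nu,F(\xi,c)\rangle\bigr)+m(c)\langle\nu,\sign(\xi-c)(G-w\xi)\rangle\le0\qquad\text{for all }c\ge0 .
\]
It remains to show that $\nu$ is a Dirac mass, for which we follow DiPerna \cite{DP}. Use this inequality at $(t,x)$ with $c=\xi'$ distributed according to $\nu_{s,y}$, and add the symmetric inequality. Take as test function $\psi(t)J_\tau(t-s)J_\eps(x-y)$, with $\psi\geq0$ and standard mollifiers $J$. A cutoff in $x$ is harmless, because $\nu=\delta_0$ outside $[-S,S]$.

The time derivatives combine into $|\xi-\xi'|\psi'J_\tau J_\eps$. The fluxes combine into $F(\xi,\xi')(b(t,x)-b(s,y))\psi J_\tau J_\eps'$, and
\[
|F(\xi,\xi')|\,|b(t,x)-b(s,y)|\le C|\xi-\xi'|\,|x-y|+C|b(t,y)-b(s,y)| .
\]
The remaining terms are bounded by $\psi J_\tau J_\eps$ times
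\[
\bigl|m(\xi')(G(t,x)-w(t)\xi)-m(\xi)(G(s,y)-w(s)\xi')\bigr|\le C\bigl(|\xi-\xi'|+|G(t,x)-G(s,y)|+|w(t)-w(s)|\bigr).
\]
Let $\tau\to0$ and then $\eps\to0$. We use the continuity of translations in $L^1$ for $b$, $G$, $w$ and $(t,x,c)\mapsto\nu_{t,x}((c,\infty))$. The result is that
\[
\Delta(t)=\int\langle\nu_{t,x}\otimes\nu_{t,x},|\xi-\xi'|\rangle\,dx
\]
satisfies $\Delta'\le C\Delta$ in distributions. By Cauchy--Schwarz and Proposition~\ref{prop:diss}, for almost every $t$,
\[
\Delta(t)^2\le C\int\bigl(\langle\nu_{t,x},\xi^2\rangle-\rho^2\bigr)dx\le C\bigl(\|\rho_0\|_{L^2}^2+Ct-\|\rho(t)\|_{L^2}^2\bigr).
\]
The right-hand side tends to zero as $t\to0$, since $\rho(t)\rightharpoonup\rho_0$. Hence $\Delta=0$ and $\nu=\delta_\rho$. This gives both the strong convergence and \eqref{eq:entropy}.
\end{proof}

In the next proof, the case $\beta<1$ adapts the averaging argument of \cite{ALR,DOW}, in which an entropy inequality is tested with a function of $u-\phi$. The case $\beta\ge1$ uses a commutator estimate of the type in \cite{CET}.

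\begin{proof}[Proof of Proposition~\ref{prop:visc}]
Integrating \eqref{eq:law} in $x$ gives $\partial_tu=-m(\rho)U$. Also $0\le p\le\sup\rho$. Suppose that \eqref{eq:visc} fails. We decrease $\ell$ slightly, so that $\ell<\cL u(t_0,y)$, and add $(t-t_0)^2+(x-y)^2$ and a constant to $\phi$. Since $\partial_t\phi$ and $b$ are uniformly Lipschitz in $x$, there are $\sigma>0$ and a closed rectangle $Q=I'\times I$ centred at $(t_0,y)$ such that
\begin{equation}\label{eq:strict}
\partial_t\phi+m(p)(b+\ell)\ge\sigma\qquad\text{for a.e. }t\in I'\text{ and all }x\in I,
\end{equation}
and such that $f=u-\phi$ vanishes at $(t_0,y)$ and is negative elsewhere in $Q$.

\emph{Case $\beta<1$.} Here $\cL u$ is continuous, $U$ is bounded on $Q$, and $f$ is Lipschitz. Shrinking $Q$, we have $\partial_t\phi+m(p)U\ge\sigma$ almost everywhere in $Q$. Choose $c_0>0$ with $f<-c_0$ on $\partial Q$, and set
\[
\psi_n=(e^{nf}-e^{-nc_0})_+\one_Q,\qquad e_n=e^{nf}\one_{Q\cap\{f>-c_0\}},\qquad \langle F\rangle_n=\frac{\iint Fe_n}{\iint e_n}.
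\]
Then $0\le\psi_n\le e_n$ and $\nabla\psi_n=ne_n\nabla f$. The averages $\langle\cdot\rangle_n$ concentrate at $(t_0,y)$ as $n\to\infty$. Moreover
\[
\|\cL\psi_n\|_{L^1}\le C\int_0^\infty\min\{r\|\partial_x\psi_n\|_{L^1},\|\psi_n\|_{L^1}\}\,\mu(r)\,dr\le Cn^\beta\iint e_n .
\]
By approximation, \eqref{eq:entropy} holds for Lipschitz test functions. We apply it with $c=p$ and $\psi_n$. From $\partial_tf=-m(\rho)U-\partial_t\phi$ and $\partial_xf=\rho-\partial_x\phi$ we get
\[
|\rho-p|\,\partial_tf+\sign(\rho-p)(m(\rho)-m(p))U\partial_xf=-|\rho-p|\bigl(\partial_t\phi+m(p)U\bigr)+O(|\partial_x\phi-p|).
\]
Dividing the entropy inequality by $n\iint e_n$ therefore gives
\[
\sigma\langle|\rho-p|\rangle_n\le C\langle|\partial_x\phi-p|\rangle_n+Cn^{\beta-1}\longrightarrow0 .
\]
On the other hand $\iint\partial_t\psi_n=0$, which says that $\langle\partial_t\phi+m(\rho)U\rangle_n=0$. So
\[
\sigma\le\langle\partial_t\phi+m(p)U\rangle_n\le C\langle|\rho-p|\rangle_n\longrightarrow0,
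\]
a contradiction.

\emph{Case $\beta\ge1$.} Write $F^\eps=F*J_\eps$, where $J_\eps$ is a standard mollifier in $x$ supported in $[-\eps,\eps]$. For $0<s<1$,
\[
(\osc_\eps F)(x)^2:=\iint J_\eps(x-x')J_\eps(x-x'')|F(x')-F(x'')|^2dx'dx''\le C\eps^{2s-1}[F]^2_{H^s(x-\eps,x+\eps)},
\]
where the bracket is the Gagliardo seminorm. We use $s=\beta/2$ for $\rho$ and $s=1-\beta/2$ for $U$. The powers of $\eps$ cancel in the product, so
\begin{align*}
|(m(\rho)U)^\eps-m(\rho)^\eps U^\eps|&\le C\osc_\eps\rho\ \osc_\eps U\le C[\rho]_{H^{\beta/2}(x-\eps,x+\eps)}[U]_{H^{1-\beta/2}(x-\eps,x+\eps)},\\
|m(\rho)^\eps-m(\rho^\eps)|&\le C\osc_\eps\rho\le C\eps^{(\beta-1)/2}[\rho]_{H^{\beta/2}(x-\eps,x+\eps)} .
\end{align*}
For almost every $t$, both right-hand sides tend to zero uniformly in $x\in I$, by absolute continuity of the integral. By \eqref{eq:Lu} they are dominated by $C(1+\|\rho(t)\|_{H^{\beta/2}}^2)$. Hence they tend to zero in $L^1(I';L^\infty(I))$.

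Let $M_\eps(t)=\max_I(u^\eps-\phi)(t,\cdot)$, an absolutely continuous function. If $t$ is close to $t_0$ and $\eps$ is small, every maximum point $x$ is close to $y$. At such a point $\rho^\eps=\partial_x\phi$. For a fixed small $\delta$, the second differences of $u^\eps$ with step $r\le\delta$ are controlled on one side by those of $\phi$, so
\[
\cL u^\eps(t,x)\ge\cL_\delta u^\eps(t,x)-C\delta^{2-\beta}.
\]
Choose $\delta$ with $\cL_\delta u(t_0,y)-C\delta^{2-\beta}>\ell$. By continuity of $\cL_\delta u$ and $\partial_x\phi$, there is $t_1<t_0$ such that, for $t\in[t_1,t_0]$ and small $\eps$, all maximum points satisfy
\[
\cL u^\eps\ge\ell,\qquad |m(\rho^\eps)-m(p)|\,|b+\ell|\le\sigma/2 .
\]
For almost every such $t$, evaluating at a maximum point and using \eqref{eq:strict},
\[
M_\eps'=-(m(\rho)U)^\eps-\partial_t\phi\le-m(\rho)^\eps(b^\eps+\ell)-\partial_t\phi+o(1)\le-\sigma/2+o(1),
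\]
where $o(1)$ tends to zero in $L^1(t_1,t_0)$. Letting $\eps\to0$ gives $\max_If(t_0,\cdot)<\max_If(t_1,\cdot)\le0$. This contradicts $f(t_0,y)=0$.
\end{proof}

The error estimate depends on the following one-sided comparison between the discrete and the continuous force. It requires no regularity of $\rho$ beyond boundedness.

\begin{lemma}\label{lem:contact}
Let $u$ be the distribution function of a compactly supported probability density bounded by $R$. Let $\bar\rho^N\le R$ and $e\ge0$. Suppose that $(x_j-x)_+(u(x)-z_j-e)_+$ attains its maximum over $(j,x)$ at $(i,y)$, and that
\[
a=x_i-y>0,\qquad \zeta=u(y)-z_i-e\ge16h .
\]
Then $p=\zeta/a$ satisfies $p\le R$, and
\begin{equation}\label{eq:contact}
\rho_{i+1}\ge p-\frac ha,\qquad \rho_i\le p+\frac ha,\qquad \Lambda_i\le\cL u(y)+C\,\frac{\eps_N^2}\zeta,
\end{equation}
with $C$ depending only on $R$ and $\mu$.
\end{lemma}

\begin{proof}
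The function $z_i+e+a\zeta/(x_i-x)$ touches $u$ from above at $y$, with slope $p$. So $p\le R$ and $\cL u(y)$ is defined.

Put $X_l=x_{i+l}-x_i$. Let $Y(s)$ be the solution $r$ of $u(y+r)=u(y)+s$ closest to zero, with $Y(s)=\pm\infty$ (according to the sign of $s$) if there is none. The function $Y$ is non-decreasing and has the sign of $s$. Maximality, applied to the pair $(i+l,\,y+Y(s))$, gives
\begin{equation}\label{eq:XY}
X_l\le Y(s)+\Psi(lh-s)\quad\text{whenever }lh-s<\zeta,\qquad \Psi(s)=\frac{as}{\zeta-s}.
\end{equation}
This remains true for infinite values. Indeed $u(y)+s>z_i+lh$, so $X_l=+\infty$ forces $Y(s)=+\infty$, and $Y(s)=-\infty$ forces $X_l=-\infty$. Taking $s=0$ and $l=\pm1$ gives the first two inequalities in \eqref{eq:contact}.

For the third we may assume $\mu\neq0$. Integrating $\mu(r)\,dr\,ds$ over the regions $0<s\le u(y)-u(y-r)$ and $0<s\le u(y+r)-u(y)$, we find
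\[
\cL u(y)=-\int_0^\infty\bigl[\kappa(Y(s))+\kappa(Y(-s))\bigr]ds,\qquad\text{while}\qquad \Lambda_i=-h\sum_{l\ne0}\kappa(X_l).
\]
Fubini's theorem applies because the part of the second region outside the first has sections of length $O(r^2)$. Recall that $\kappa$ is odd and non-increasing on each half-line. Let $L=\lfloor\zeta/(16h)\rfloor$, so that $1\le L\le N$. Let $J_l=[lh,(l+1)h)$ and $J_{-l}=-J_l$ for $l\ge1$.

\emph{Distant particles.} By \eqref{eq:XY}, $X_l\le Y(lh)$. Hence on $J_l$ we have $\kappa(Y)\le\kappa(X_l)$ if $l>0$, and $\kappa(Y)\le\kappa(X_{l-1})$ if $l<0$. Therefore
\[
\sum_{|l|>L}\Bigl[\int_{J_l}\kappa(Y)\,ds-h\kappa(X_l)\Bigr]\le h\,k(|X_{-L-1}|)\le Ch(Lh)^{-\beta}\le\frac C\zeta\,h^2\sum_{l=1}^L(lh)^{-\beta}.
\]
We used $|X_{-L-1}|\ge Lh/R$ and $\zeta\le32Lh$.

\emph{Nearby particles.} Put $q=1/p$ and $\theta=2q/\zeta$. Then $0\le\Psi(s)-qs\le\theta s^2$ for $|s|\le\zeta/2$. Since $\kappa(qs)$ is odd, we may subtract it from both the sum and the integral, and work with
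\[
H(s,\xi)=\kappa(qs+\xi)-\kappa(qs).
\]
This function is non-increasing in $\xi$ as long as $qs+\xi$ has the sign of $s$. For $1\le|l|\le L$ and $s\in J_l$, \eqref{eq:XY} gives
\[
X_l-qlh\le\theta(lh)^2,\qquad Y(s)-qs\ge-\theta s^2,\qquad Y(s)-qs\ge X_l-qlh-\theta h^2 .
\]
So $\xi_l=\max\{X_l-qlh,-\theta(lh)^2\}$ satisfies $|\xi_l|\le\theta(lh)^2$ and $Y(s)-qs\ge\xi_l-3\theta|l|h^2$.

On the set where $s\in J_l$ and $|\xi|\le4\theta(lh)^2$ we have $|\xi|\le q|l|h/2$, by the choice of $L$. There (A3) yields
\[
|\partial_\xi H|\le C(q|l|h)^{-1-\beta},\qquad |\partial_sH|\le C(q|l|h)^{-1-\beta}\,\theta|l|h .
\]
Consequently, for $s\in J_l$,
\begin{align*}
H(s,Y(s)-qs)-H(lh,X_l-qlh)&\le H(s,\xi_l-3\theta|l|h^2)-H(lh,\xi_l)\\
&\le C\theta|l|h^2(q|l|h)^{-1-\beta}=\frac{2C}\zeta\,p^\beta h\,(|l|h)^{-\beta}.
\end{align*}
Integrating over $J_l$ and summing over $1\le|l|\le L$ gives at most $C\eps_N^2/\zeta$.

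Finally, for $0<|s|<h$ we have $H(s,Y(s)-qs)\le H(s,-\theta s^2)\le Cp^\beta|s|^{1-\beta}/\zeta$. The integral of this bound is at most $Ch^{2-\beta}/\zeta\le C\eps_N^2/\zeta$. Adding the three contributions proves \eqref{eq:contact}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:error}]
Let $e=\|u_0^N-u_0\|_\infty$ and
\[
\Gamma(t)=\max_{j,x}\ \max\bigl\{(x_j-x)_+(u(t,x)-z_j-e)_+,\ (x-x_j)_+(z_j-u(t,x)-e)_+\bigr\}.
\]
The function $\Gamma$ is continuous, $\Gamma\le2S$, and $\Gamma(0)=0$. If $|u(x_j)-z_j|=e+d$ with $d>0$, a point $x$ at distance $d/(2R)$ from $x_j$ shows that $\Gamma\ge d^2/(4R)$. By monotonicity of $u$ and $u^N$,
\begin{equation}\label{eq:area}
\|u(t)-u^N(t)\|_\infty\le e+2\sqrt{R\,\Gamma(t)}+h .
\end{equation}
It therefore suffices to show that, for a large constant $M\ge\max\{1,32S\}$,
\[
\Gamma(t)\le A_0(t):=ME_N^2\,e^{Mt}\,\frac{T+1}{T+1-t}\qquad\text{on }[0,T+1).
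\]

If this fails, there is a multiple $A\ge A_0$ of $A_0$ such that $\Gamma\le A$, with equality at some $t_0\in(0,T+1)$. Note that $A'\ge MA$ and $A\ge ME_N^2\ge Mh$. After a reflection we may assume that, at time $t_0$,
\[
A=a\zeta,\qquad a=x_i-y>0,\qquad \zeta=u(y)-z_i-e>0 .
\]
Since $u(y)>0$, we have $a\le2S$, and so $\zeta\ge Mh/(2S)\ge16h$. Thus Lemma~\ref{lem:contact} applies. In particular $\zeta=\sqrt{pA}\le\sqrt{RA}$. From now on $C$ does not depend on $M$.

The function
\[
\phi(t,x)=z_i+e+\frac{A(t)}{x_i(t)-x}
\]
touches $u$ from above at $(t_0,y)$, with $\partial_x\phi(t_0,y)=p$. As $t\to t_0$,
\[
\partial_t\phi(t,y)=\frac{A'(t_0)}a-p\,x_i'(t)+o(1).
\]
The density bound gives $|\Lambda_i|\le Ch\sum_{l\le N}(lh)^{-\beta}$, so $h|U_i|\le C\eps_N^2$. The densities and $\Lambda_i$ are continuous in time. Hence the first two inequalities in \eqref{eq:contact} and the monotonicity of $v$ give
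\[
x_i'(t)\le v(p)\bigl[b^N(t,x_i(t))+\Lambda_i(t_0)\bigr]+C\frac{\eps_N^2}a+o(1).
\]
By \eqref{eq:b} and \eqref{eq:area},
\[
|b^N(t,x_i(t))-b(t,y)|\le C\bigl(a+\sqrt{A(t_0)}\bigr)+o(1).
\]
We apply Proposition~\ref{prop:visc} with $\ell=\Lambda_i(t_0)-C\eps_N^2/\zeta$, which is allowed by \eqref{eq:contact}. Multiplying \eqref{eq:visc} by $a$, and using $m(p)=pv(p)$ and $ap=\zeta$, we obtain at $t_0$
\[
A'\le C\zeta\Bigl(a+\sqrt A+\frac{\eps_N^2}\zeta+\frac{\eps_N^2}a\Bigr)\le C\bigl(A+\eps_N^2\bigr)\le CA .
\]
For $M>C$ this contradicts $A'\ge MA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:compact}, Proposition~\ref{prop:exist} and a diagonal argument in $T$ give a global entropy solution, which obeys the bounds of Proposition~\ref{prop:bounds}. By Proposition~\ref{prop:error}, the primitive of any entropy solution with datum $\rho_0$ is the uniform limit of the whole sequence $u^N$. The same holds for any weak solution if $\beta\ge1$. This proves (i) and \eqref{eq:rate}.

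Every subsequence of $\bar\rho^N$ has a further subsequence converging strongly to this solution. With the bounds on density and support, this completes the proof of (ii). Finally, (iii) follows from Theorem~\ref{thm:compact} and \eqref{eq:rate}.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Riesz, Lennard-Jones and power-law potentials]\label{ex:riesz}
Let $W\in C^3(\R\setminus\{0\})$ be even, and let $W'$ grow at most linearly at infinity. Suppose that on some interval $(0,r_2]$
\[
W'<0,\qquad W''\ge C^{-1}r^{-1-\beta},\qquad |W'''|\le Cr^{-2-\beta},\qquad\text{with }0<\beta<2 .
\]
Take $\mu=\chi W''$, where $0\le\chi\le1$ is smooth, equals $1$ near the origin and vanishes near $[r_2,\infty)$. On $(0,\infty)$ the function $W'+k$ has the locally bounded derivative $(1-\chi)W''$. Its limit at the origin is
\[
\frac w2=W'(r_2)-\int_0^{r_2}(1-\chi)W''<0 .
\]
So the assumptions on $W$ hold with the first alternative in (A4), for every $v$ as in (A1). This covers $|x|^{-\alpha}/\alpha$ for $0<|\alpha|<1$, the potential $-\log|x|$, and $|x|^{-\alpha}-|x|^{-\alpha'}$ for $0<\alpha'<\alpha<1$.

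The regular case contains the repulsive powers $-|x|^s$ for $1\le s\le2$. Under the second alternative in (A4), it also contains the attractive powers $|x|^s$ for all $s\ge1$.
\end{example}

\begin{example}[Optimality in the regular case]\label{ex:sharp}
Let $V=1$, $W=0$, $v(r)=\min\{1,1/r\}$ and $\rho_0=2\cdot\one_{[0,1/2]}$. With $x_i(0)=i/(2N)$ the datum is represented exactly. The flux $m(r)=\min\{r,1\}$ is concave, and for $t\le1$ the entropy solution is
\[
\rho(t)=2\cdot\one_{(t/2,\,1/2)}+\one_{(1/2,\,1/2+t)} .
\]
Let $X(z)=\frac12(z+(z-1)_+)$, and let $\Pi_s$ be a Poisson variable of mean $s$. The functions
\[
x_i(t)=\mathbb E\,X\bigl((i+\Pi_{Nt})/N\bigr)
\]
satisfy $x_i'=N(x_{i+1}-x_i)\in[\frac12,1]$ for $i<N$, and $x_N'=1$. Hence they solve \eqref{eq:ode}.

Take $N$ even, $t=\frac12$ and $i=N/2$. Since $u(\frac12,x)=x$ on $[\frac12,1]$, the central limit theorem gives
\[
u(\tfrac12,x_i)-u^N(\tfrac12,x_i)=\frac1{2N}\,\mathbb E\bigl(\Pi_{N/2}-N/2\bigr)_+\sim\frac1{4\sqrt{\pi N}} .
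\]
So the order $N^{-1/2}$ in \eqref{eq:rate} cannot be improved, even for one fixed $BV$ datum. Since $\|u-u^N\|_\infty\le\|\rho-\bar\rho^N\|_{L^1}$, the example also rules out the $L^1$ rate $1/N$ stated in the 2021 preprint version of \cite{RS}. This agrees with the sharpness result of \cite{MRS}.
\end{example}

\begin{thebibliography}{dTGJ26}
\small
\bibitem[ALR03]{ALR} L. Ambrosio, M. Lecumberry, T. Rivi\`ere, \emph{A viscosity property of minimizing micromagnetic configurations}, Comm. Pure Appl. Math. 56 (2003).
\bibitem[BKM10]{BKM} P. Biler, G. Karch, R. Monneau, \emph{Nonlinear diffusion of dislocation density and self-similar solutions}, Comm. Math. Phys. 294 (2010).
\bibitem[B\"O16]{BO} R. J. Berman, M. \"Onnheim, \emph{Propagation of chaos for a class of first order models with singular mean field interactions}, arXiv:1610.04327.
\bibitem[CdC25]{C} A. Chodron de Courcel, \emph{Well-posedness of multidimensional nonlocal conservation laws with nonlinear mobility and bounded force}, arXiv:2512.13535.
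\bibitem[CE25]{CE} A. Chodron de Courcel, C. Elbar, \emph{On a repulsion model with Coulomb interaction and nonlinear mobility}, arXiv:2510.16894.
\bibitem[CET94]{CET} P. Constantin, W. E, E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994).
\bibitem[CJ17]{CJ} E. Chasseigne, E. R. Jakobsen, \emph{On nonlocal quasilinear equations and their local limits}, J. Differential Equations 262 (2017).
\bibitem[CL84]{CL} M. G. Crandall, P.-L. Lions, \emph{Two approximations of solutions of Hamilton--Jacobi equations}, Math. Comp. 43 (1984).
\bibitem[CV11]{CV} L. Caffarelli, J. L. V\'azquez, \emph{Nonlinear porous medium flow with fractional potential pressure}, Arch. Ration. Mech. Anal. 202 (2011).
\bibitem[DF26]{DF} M. Di Francesco, \emph{The Follow-the-Leader scheme with non-monotone velocity}, arXiv:2607.28195.
\bibitem[DFR19]{DFR} M. Di Francesco, S. Fagioli, E. Radici, \emph{Deterministic particle approximation for nonlocal transport equations with nonlinear mobility}, J. Differential Equations 266 (2019).
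\bibitem[DiP85]{DP} R. J. DiPerna, \emph{Measure-valued solutions to conservation laws}, Arch. Ration. Mech. Anal. 88 (1985).
\bibitem[DOW04]{DOW} C. De Lellis, F. Otto, M. Westdickenberg, \emph{Minimal entropy conditions for Burgers equation}, Quart. Appl. Math. 62 (2004).
\bibitem[DR15]{DR} M. Di Francesco, M. D. Rosini, \emph{Rigorous derivation of nonlinear scalar conservation laws from follow-the-leader type models via many particle limit}, Arch. Ration. Mech. Anal. 217 (2015).
\bibitem[DS19]{DS} M. Di Francesco, G. Stivaletta, \emph{Convergence of the follow-the-leader scheme for scalar conservation laws with space dependent flux}, arXiv:1901.03618.
\bibitem[dTGJ26]{dTGJ} F. del Teso, D. G\'omez-Castro, E. R. Jakobsen, \emph{Finite-volume schemes for the porous-medium equation with non-local pressure}, arXiv:2612.10132.
\bibitem[dTJ]{dTJ} F. del Teso, E. R. Jakobsen, \emph{A convergent finite difference-quadrature scheme for the porous medium equation with nonlocal pressure}, Found. Comput. Math.
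\bibitem[Due16]{Du} M. Duerinckx, \emph{Mean-field limits for some Riesz interaction gradient flows}, SIAM J. Math. Anal. 48 (2016).
\bibitem[EGH00]{EGH} R. Eymard, T. Gallou\"et, R. Herbin, \emph{Finite volume methods}, Handbook of Numerical Analysis VII, North-Holland, 2000.
\bibitem[FIM09]{FIM} N. Forcadel, C. Imbert, R. Monneau, \emph{Homogenization of some particle systems with two-body interactions and of the dislocation dynamics}, Discrete Contin. Dyn. Syst. 23 (2009).
\bibitem[FT22]{FT} S. Fagioli, O. Tse, \emph{On gradient flow and entropy solutions for nonlocal transport equations with nonlinear mobility}, Nonlinear Anal. 221 (2022).
\bibitem[Kru70]{Kr} S. N. Kru\v{z}kov, \emph{First order quasilinear equations in several independent variables}, Mat. Sb. 81 (1970).
\bibitem[MRS25]{MRS} E. Marconi, E. Radici, F. Stra, \emph{Stability of quasi-entropy solutions of non-local scalar conservation laws}, Calc. Var. Partial Differential Equations 64 (2025); arXiv:2211.02450.
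\bibitem[MS26]{MS} C. McSwiggen, S. Serfaty, \emph{Hydrodynamics for hypersingular interactions by $\Gamma$-convergence of gradient flows}, arXiv:2610.34136.
\bibitem[RS23]{RS} E. Radici, F. Stra, \emph{Entropy solutions of mildly singular nonlocal scalar conservation laws with congestion via deterministic particle methods}, SIAM J. Math. Anal. 55 (2023), 2001--2041; preprint version arXiv:2107.10760 (2021).
\bibitem[SdTV18]{SdTV} D. Stan, F. del Teso, J. L. V\'azquez, \emph{Porous medium equation with nonlocal pressure}, arXiv:1801.04244.
\bibitem[Ser20]{Se} S. Serfaty, \emph{Mean field limit for Coulomb-type flows}, with an appendix joint with M. Duerinckx, Duke Math. J. 169 (2020).
\bibitem[vM23]{vM} P. van Meurs, \emph{Discrete-to-continuum limits of interacting particle systems in one dimension with collisions}, arXiv:2306.04215.
\bibitem[vMPP20]{vMPP} P. van Meurs, M. A. Peletier, N. Po\v{z}\'ar, \emph{Discrete-to-continuum convergence of charged particles in 1D with annihilation}, arXiv:2009.05180.
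\end{thebibliography}

\end{document}
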